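\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb{F}_q}
\def\Fp{\mathbb{F}_p}
\def\FF{\mathbb{F}_{q^2}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\e{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{BALANCED STATES AND SHARP ENTROPY BOUNDS\\
FOR MUTUALLY UNBIASED BASES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a quantum state is measured in $q+1$ mutually unbiased bases of $\C^q$,
the sum of the Shannon entropies obeys a lower bound due to Ivanovi\'c and
S\'anchez-Ruiz. The bound is known to be sharp for $q=2$ and $q=3$. We prove
that it is sharp for every power of $3$, and that no complete set of
stabilizer bases attains it in any other dimension $q>2$. We also show that
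in every dimension $p^n$ with $p\equiv 3 \pmod 4$ prime, some pure state has
the same list of outcome probabilities in all of the standard bases. For even
$n$, this answers a question of Amburg, Sharma, Sussman, and Wootters, and
disproves a conjecture of Appleby, Bengtsson, and Dang.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a power $q=p^n$. Put $\zeta=e^{2\pi i/p}$ and
$\psi(x)=\zeta^{\tr x}$, where $\tr$ is the trace from $\F$ to $\Fp$. The
symbol $\delta(x)$ stands for $1$ if $x=0$ and for $0$ otherwise. When $p$ is
odd, $\phi$ is the quadratic character of $\F$, with $\phi(0)=0$, and
$G=\sum_x\phi(x)\psi(x)$ is its Gauss sum. We shall need the standard formulas
\begin{equation}\label{eq:gauss}
G^2=\phi(-1)q,\qquad \sum_{x\in\F}\phi(x)\psi(zx)=\phi(z)G,
\end{equation}
and, for $r\ne0$,
\begin{equation}\label{eq:quad}
\sum_{x\in\F}\psi(rx^2+sx)=\phi(r)\,G\,\psi\!\left(-\frac{s^2}{4r}\right).
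\end{equation}

Index the coordinate vectors $e_x$ of $\C^q$ by $x\in\F$. For $v=(a,b)$ and
$w=(a',b')$ in $V=\F^2$, set $[v,w]=ba'-ab'$. Define unitary matrices $D(v)$ by
\[
D(a,b)e_x=\gamma(a,b)\,\psi(bx)\,e_{x+a}.
\]
For $p=2$, the factor $\gamma(a,b)$ is $1$ if $\psi(ab)=1$ and $i$ otherwise,
so that $D(v)$ is a Hermitian involution. For odd $p$, it is $\psi(ab/2)$, so
that
\begin{equation}\label{eq:weyl}
D(v)D(w)=\psi([v,w]/2)\,D(v+w),\qquad D(v)^*=D(-v).
\end{equation}
In both cases $D(v)D(w)=\psi([v,w])D(w)D(v)$ and
$\Tr D(v)^*D(w)=q\,\delta(v-w)$.

A \emph{symplectic spread} is a family of $q+1$ additive subgroups $L\subset V$
of order $q$, meeting pairwise in $\{0\}$, such that $\psi([v,w])=1$ whenever
$v,w$ lie in the same $L$. The $q$ matrices $D(v)$ with $v\in L$ commute and
are linearly independent, so they span the algebra of matrices diagonal in a
certain orthonormal basis $B_L$. These bases are \emph{mutually unbiased}:
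$|\langle e,e'\rangle|^2=1/q$ for $e,e'$ in different bases \cite{CCKS}. We
call $\{B_L\}$ a \emph{complete set of stabilizer bases}. The
\emph{standard set} of Wootters and Fields \cite{WF} comes from the spread of
one-dimensional $\F$-subspaces of $V$.

A \emph{state} is a positive semidefinite matrix $\rho$ of trace $1$, and it is
\emph{pure} if it has rank $1$. Measuring $\rho$ in $B_L$ gives the probability
vector $P_L=(\langle e,\rho e\rangle)_{e\in B_L}$, whose Shannon entropy we
denote by $H(P_L)$. All logarithms are natural. For every state,
\begin{equation}\label{eq:bound}
\sum_L H(P_L)\ \ge\
\begin{cases}
(q+1)\log\dfrac{q+1}{2}, & q \text{ odd},\\[3mm]
\dfrac q2\log\dfrac q2+\left(\dfrac q2+1\right)\log\left(\dfrac q2+1\right),
& q \text{ even}.
\end{cases}
\end{equation}
The first case is due to Ivanovi\'c \cite{Iv} and S\'anchez \cite{Sa}, and the
second to S\'anchez-Ruiz \cite{SR}. Both hold for any $q+1$ mutually unbiased
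bases. The surveys \cite{CBTW}, \cite{WW} describe the role of such
inequalities in quantum information theory.

Equality is known to occur in \eqref{eq:bound} for $q=2$ and $q=3$. Riccardi,
Macchiavello, and Maccone \cite{RMM} found numerically that it does not occur
for $q=4$ or $q=5$, and they remark that the even bound is tight only for
$q=2$. We have found no earlier proof of sharpness in an infinite family of
dimensions. Our first objective is the following criterion:
\begin{equation}\label{eq:mainA}
\parbox{0.82\textwidth}{\itshape Equality holds in \eqref{eq:bound} for some
state and some complete set of stabilizer bases if and only if $q=2$ or $q$ is
a power of $3$. In these dimensions the standard set attains the bound.}
\end{equation}
In particular, this determines the optimal Shannon uncertainty relation for the
standard set on any number of qutrits.

Our second objective concerns \emph{MUB-balanced} states. These are the pure
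states for which the $q+1$ vectors $P_L$ of the standard set are permutations
of one another. Such states exist for even $q$, by work of Wootters and Sussman
\cite{WS}. They also exist for $q\equiv3\pmod4$, as was shown by Appleby
(unpublished) and by Amburg, Sharma, Sussman, and Wootters \cite{ASSW}. The
introduction of \cite{ASSW} raises the question whether one exists in any
dimension $q\equiv1\pmod4$. Appleby, Bengtsson, and Dang \cite{ABD} conjectured
that in odd dimensions every MUB-balanced state is Clifford equivalent to one
of those in \cite{ASSW}, which would make the answer negative. We show that the
answer is positive:
\begin{equation}\label{eq:mainB}
\parbox{0.82\textwidth}{\itshape If $p\equiv3\pmod4$, then a MUB-balanced state
exists in dimension $p^n$ for every $n\ge1$.}
\end{equation}
The conjecture therefore fails for $q=9,\,49,\,81,\,121,\,361,\dots$. We do not
decide whether MUB-balanced states exist when $p\equiv1\pmod4$.

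In Section 2 we describe the states that give equality in \eqref{eq:bound}.
Both existence statements come from a single pure state $\rho_0$, whose outcome
probabilities are expressed in Theorem 3.2 through a character sum attached to
the cubic $y^3-\nu y$. This cubic is additive in characteristic $3$, and it has
a twisted Frobenius symmetry in every odd characteristic. These two facts lead
to Theorems 4.1 and 4.2. Section 5 excludes equality in the other
characteristics by congruences in cyclotomic fields. The assertions
\eqref{eq:mainA} and \eqref{eq:mainB} are deduced in Section 6.

For use throughout, put $m=\lfloor (q+1)/2\rfloor$, and call a state
\emph{extremal} if it gives equality in \eqref{eq:bound}. To a state $\rho$ we
attach the function $c(v)=\Tr\rho D(v)$. Then $c(0)=1$ and
\begin{equation}\label{eq:expand}
\rho=\frac1q\sum_{v\in V}c(v)D(v)^*.
\end{equation}
For $e\in B_L$ and $v\in L$, let $\lambda_e(v)$ be the eigenvalue of $D(v)$ on
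$e$. The projection onto $e$ is
$\Pi_e=q^{-1}\sum_{v\in L}\overline{\lambda_e(v)}D(v)$, and hence
\begin{equation}\label{eq:prob}
P_L(e)=\frac1q\sum_{v\in L}\overline{\lambda_e(v)}\,c(v),\qquad
c(v)=\sum_{e\in B_L}P_L(e)\lambda_e(v)\quad(v\in L).
\end{equation}
When $p$ is odd, \eqref{eq:weyl} shows that the $\lambda_e$ are the $q$
characters of the group $L$.

\section{Description of the extremal states}

For a probability vector $P$, let $C(P)$ be the sum of the squares of its
entries. By concavity of the logarithm,
\begin{equation}\label{eq:jensen}
H(P)\ge-\log C(P),
\end{equation}
with equality exactly when $P$ is uniform on its support. Let $\alpha-\beta t$
be the linear function agreeing with $-\log t$ at $t=1/m$ and $t=1/(m+1)$. Thus
$\beta=m(m+1)\log(1+1/m)$, and so $2\beta>m+1$.

The inequality in the following lemma is due to Harremo\"es and Tops{\o}e
\cite{HT}, and it was applied to unbiased bases in \cite{WYM}. We include a
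proof because we need the cases of equality.

\begin{lem}
Every probability vector $P$ of length $q$ satisfies
$H(P)+\beta C(P)\ge\alpha$. Equality holds if and only if $P$ is uniform on $m$
points or on $m+1$ points.
\end{lem}

\begin{proof}
These uniform vectors give the value $\alpha$. Let $P$ minimize $H+\beta C$.
By \eqref{eq:jensen}, we have $-\log C(P)+\beta C(P)\le\alpha$, so strict
convexity of $-\log t$ gives $1/(m+1)\le C(P)\le 1/m$. If $C(P)$ is an endpoint
of this interval, then \eqref{eq:jensen} is an equality and $P$ has the stated
form. It suffices to rule out
\begin{equation}\label{eq:interior}
\frac1{m+1}<C(P)<\frac1m .
\end{equation}

Assume \eqref{eq:interior}, so that $P$ is not uniform on its support. Put
$g(t)=-t\log t+\beta t^2$. By minimality, $g'$ is constant on the positive
entries of $P$. As $g'$ is strictly convex, these entries take exactly two
values $x>y$, and $g''(y)<0$. The value $y$ occurs only once, since otherwise
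moving two copies of it slightly apart would decrease $H+\beta C$. If $x$
occurs $r$ times, then $1/(r+1)<C(P)<1/r$. Hence $r=m$ and $x=(1-y)/m$.

Now let $y$ vary in $[0,1/(m+1)]$, keeping $x=(1-y)/m$. The function
$mg(x)+g(y)$ equals $\alpha$ at both endpoints, and its derivative with respect
to $y$ is
\[
(x-y)\bigl(\ell(y)-2\beta\bigr),\qquad\text{where}\quad
\ell(y)=\int_0^1\frac{dt}{tx+(1-t)y}.
\]
The function $\ell$ is convex, tends to infinity as $y\to0$, and equals
$m+1<2\beta$ at the right endpoint. Thus $mg(x)+g(y)$ first increases strictly
and then decreases strictly. Its interior values exceed $\alpha$, contrary to
the choice of $P$.
\end{proof}

\begin{thm}
For odd $q$, a state is extremal if and only if it is pure and every $P_L$ is
uniform on $m$ points. For even $q$, a state is extremal if and only if it is
pure, $m$ of the vectors $P_L$ are uniform on $m$ points, and the remaining
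$m+1$ are uniform on $m+1$ points.
\end{thm}

\begin{proof}
Orthogonality of the matrices $D(v)$ gives
\begin{equation}\label{eq:parseval}
\sum_{v\in L}|c(v)|^2=q\,C(P_L),\qquad \sum_{v\in V}|c(v)|^2=q\Tr\rho^2.
\end{equation}
Each nonzero $v$ lies in exactly one $L$, so
\begin{equation}\label{eq:collision}
\sum_L C(P_L)=1+\Tr\rho^2\le2,
\end{equation}
with equality exactly for pure states. Summing Lemma 2.1 over $L$ yields
$\sum_LH(P_L)\ge(q+1)\alpha-2\beta$. This is \eqref{eq:bound}, because
$\alpha-\beta/m=\log m$ and $\alpha-\beta/(m+1)=\log(m+1)$. Equality holds if
and only if $\rho$ is pure and each $P_L$ is uniform on $m$ or $m+1$ points. If
the first alternative occurs $s$ times, then \eqref{eq:collision} reads
$s/m+(q+1-s)/(m+1)=2$. Therefore $s=q+1$ for odd $q$, and $s=m$ for even $q$.
\end{proof}

\section{Outcome probabilities of the state $\rho_0$}

In this section and the next, $p$ is odd and the bases are the standard ones.
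Choose a nonsquare $\nu\in\F$, and put
\[
\mu=\frac1{16\nu},\qquad Q(a,b)=a^2-\mu b^2 .
\]
Since $\mu$ is a nonsquare, $Q$ is the norm form of $\FF/\F$. It vanishes only
at the origin and takes every value in $\F$. Define
\begin{equation}\label{eq:rho}
R_t=-\frac1q\sum_{v\in V}\psi(tQ(v))D(v),\qquad
\rho_0=\frac1{q+1}\Bigl(I+\sum_{t\in\F}\phi(t^2-\nu)R_t\Bigr).
\end{equation}

The $R_t$ are operators of the Weil representation on a nonsplit torus, and
$\rho_0$ projects onto one of their joint eigenspaces. The next lemma is known
in other forms (see the Remark below). We give a short proof that covers every
odd $q$.

\begin{lem}
The matrix $\rho_0$ is a pure state.
\end{lem}

\begin{proof}
Let $s,t\in\F$ and $w=(a',b')$. By \eqref{eq:weyl}, the coefficient of $D(w)$
in $q^2R_sR_t$ is
\begin{equation}\label{eq:coef}
\begin{split}
&\sum_{v\in V}\psi\bigl(sQ(v)+tQ(w-v)+[v,w]/2\bigr)\\
&\qquad=\psi(tQ(w))\sum_{a,b\in\F}\psi\bigl((s+t)(a^2-\mu b^2)+Aa+Bb\bigr),
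\end{split}
\end{equation}
where $A=-2ta'-b'/2$ and $B=2t\mu b'+a'/2$. Note that
\[
A^2-B^2/\mu=4(t^2-\nu)Q(w).
\]
In particular, $A=B=0$ only for $w=0$. Hence \eqref{eq:coef} equals
$q^2\delta(w)$ when $s+t=0$. When $s+t\ne0$, two applications of
\eqref{eq:quad} show that it equals $-q\,\psi\bigl(Q(w)(st+\nu)/(s+t)\bigr)$.
Thus
\begin{equation}\label{eq:law}
R_{-t}R_t=I,\qquad R_sR_t=R_{(st+\nu)/(s+t)}\quad(s+t\ne0).
\end{equation}
Also $R_t^*=R_{-t}$ and $\Tr R_t=-1$.

The $q+1$ elements of $\FF^*/\F^*$ are represented by $1$ and the elements
$t+\sqrt\nu$. By \eqref{eq:law}, the assignment $t+\sqrt\nu\mapsto R_t$ defines
a unitary representation of this group. Composing $\phi$ with the norm gives a
nontrivial character of the group, with value $\phi(t^2-\nu)$ at $t+\sqrt\nu$.
Therefore $\rho_0$ is the orthogonal projection onto the corresponding
eigenspace, and $\sum_t\phi(t^2-\nu)=-1$. It follows that $\Tr\rho_0=1$.
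\end{proof}

\noindent\textit{Remark:}
By \eqref{eq:quad}, the $(j,k)$ entry of $(q+1)\rho_0$ is
\begin{equation}\label{eq:katz}
\delta(j-k)+\phi(-1)\delta(j+k)+
\frac1G\sum_{x\ne0}\phi\Bigl(\frac\nu x-x\Bigr)
\psi\Bigl(x(j+k)^2+\frac\nu x(j-k)^2\Bigr).
\end{equation}
For $q\equiv3\pmod4$ and $\mu=-1$, the state $\rho_0$ is that of \cite{ASSW}.
Katz \cite{Katz} studied the matrix \eqref{eq:katz} for general odd $q$ and
found an explicit rank one factorization for $p>3$. Evans \cite{Ev} and Evans
and Greene \cite{EG} proved the factorization for all odd $p$.

\medskip

Define the cubic character sums
\begin{equation}\label{eq:S}
S(z)=\frac Gq\sum_{y\in\F}\phi(y^3-\nu y)\psi(zy),\qquad z\in\F,
\end{equation}
and for $w\in\F^*$ and $j\in\F$, put
\begin{equation}\label{eq:T}
T_w(j)=1+\phi(-1)\delta(j)+\phi(w)S(wj^2).
\end{equation}
Given a line $L=\F v_0$ in $V$, we label the vectors of $B_L$ by $j\in\F$, the
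$j$-th vector belonging to the character $xv_0\mapsto\psi(jx)$.

\begin{thm}
For the state $\rho_0$ and the line $L=\F v_0$,
\begin{equation}\label{eq:PL}
P_L(j)=\frac{T_w(j)}{q+1},\qquad\text{where}\quad w=\frac1{4\nu Q(v_0)}.
\end{equation}
\end{thm}

\begin{proof}
From \eqref{eq:rho},
\[
(q+1)c(v)=q\,\delta(v)-\sum_{t\in\F}\phi(t^2-\nu)\psi(tQ(v)).
\]
Write $u=Q(v_0)$. Then \eqref{eq:prob} gives
\[
(q+1)P_L(j)=1-\frac1q\sum_{t\in\F}\phi(t^2-\nu)\sum_{x\in\F}\psi(tux^2-jx).
\]
The term $t=0$ contributes $-\phi(-\nu)\delta(j)=\phi(-1)\delta(j)$. By
\eqref{eq:quad}, the other terms contribute
\[
-\phi(u)\,\frac Gq\sum_{t\ne0}\phi(t^3-\nu t)\,
\psi\!\left(-\frac{j^2}{4ut}\right).
\]
Substitute $t=-\nu/y$. Since $t^3-\nu t=\nu^2(y^3-\nu y)/y^4$ and
$\phi(w)=-\phi(u)$, the last expression becomes $\phi(w)S(wj^2)$.
\end{proof}

\section{Evaluation and symmetry of the sums $S(z)$}

It was noticed numerically in \cite{ASSW} that the coordinates of the state
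constructed there behave exceptionally when $q$ is a power of $3$. The
following theorem gives the exact outcome probabilities in characteristic $3$,
for even as well as odd $n$.

\begin{thm}
Let $p=3$. Then for the state $\rho_0$, every $P_L$ is uniform on $(q+1)/2$
points.
\end{thm}

\begin{proof}
The map $M(y)=y^3-\nu y$ is additive on $\F$, and it is bijective because $\nu$
is a nonsquare. For each $z$, the function $x\mapsto\psi(zM^{-1}(x))$ is
therefore an additive character, say $\psi(z'x)$, where $z'=0$ if and only if
$z=0$. By \eqref{eq:gauss},
\[
S(z)=\frac Gq\sum_{x\in\F}\phi(x)\psi(z'x)=\phi(-z').
\]
Thus $S(0)=0$, and $S(z)=\pm1$ for $z\ne0$. By \eqref{eq:T}, every $T_w(j)$ is
$0$ or $2$. Hence the entries of the probability vector $P_L$ are all $0$ or
$2/(q+1)$.
\end{proof}

\noindent\textit{Remark:}
Take $q=9$ and $\nu=1+\theta$, where $\theta^2=-1$ in $\mathbb{F}_9$. The column
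$k=0$ of \eqref{eq:katz} shows that $\rho_0$ is the projection onto
\[
e_0-e_{1+\theta}-e_{1-\theta}-e_{-1+\theta}-e_{-1-\theta}.
\]
In each of the ten standard bases, this vector has four zero coordinates and
five coordinates of absolute value $1$.

\medskip

For $q\equiv3\pmod4$, the argument of \cite{ASSW} passes between squares and
nonsquares by multiplying by $-1$. That is not possible when $q\equiv1\pmod4$,
and we use a twist of the Frobenius map instead.

\begin{thm}
The state $\rho_0$ is MUB-balanced if and only if $p\equiv3\pmod4$.
\end{thm}

\begin{proof}
For $s\ne0$ we have $T_{ws^2}(j)=T_w(sj)$. So the list of values of $T_w$
depends, up to order, only on $\phi(w)$. Both signs of $\phi(w)$ occur in
\eqref{eq:PL}, and we must compare the two lists.

Suppose that $p\equiv3\pmod4$. Then $\kappa=\nu^{(1-p)/2}$ is a nonsquare.
Since $\kappa^2\nu^p=\nu$,
\[
(\kappa y^p)^3-\nu\kappa y^p=\kappa^3(y^3-\nu y)^p.
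\]
Both $\phi$ and $\psi$ are invariant under $x\mapsto x^p$. Replacing $y$ by
$\kappa y^p$ in the sum defining $S(z^p/\kappa)$, we therefore obtain
\begin{equation}\label{eq:frob}
S(z^p/\kappa)=-S(z),\qquad z\in\F.
\end{equation}
Put $w'=w^p/\kappa$. Then $\phi(w')=-\phi(w)$, and \eqref{eq:frob} with
$z=wj^2$ gives
\[
T_{w'}(j^p)=T_w(j),\qquad j\in\F.
\]
The two lists are thus permutations of each other.

Now suppose that $p\equiv1\pmod4$. As $T_w(-j)=T_w(j)$, the number $T_w(0)$ is
the only value taken by $T_w$ an odd number of times. So the two lists differ
provided that $S(0)\ne0$. Put $d=(q-1)/4$. The only term of
$(y^3-\nu y)^{2d}$ whose degree is divisible by $q-1$ is the middle one. Hence,
after reduction to $\F$,
\[
\sum_{y\in\F}\phi(y^3-\nu y)=-\binom{2d}{d}(-\nu)^{d}.
\]
By Lucas' theorem, $\binom{2d}{d}\equiv\binom{(p-1)/2}{(p-1)/4}^n\not\equiv0
\pmod p$. Therefore $S(0)\ne0$.
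\end{proof}

\section{Congruences for an extremal state}

We now allow an arbitrary symplectic spread. For odd $p$, put
$h=n(p-1)/2$. The sum of a monomial $x_1^{k_1}\cdots x_n^{k_n}$ over $\Fp^n$ is
nonzero exactly when each $k_i$ is a positive multiple of $p-1$. Consequently:
\begin{equation}\label{eq:mono}
\parbox{0.82\textwidth}{\itshape Among the monomials of degree at most $2h$,
only $(x_1\cdots x_n)^{p-1}$ has a nonzero sum over $\Fp^n$.}
\end{equation}

The obstruction for $p\ge5$ comes from the following lemma on polynomials.

\begin{lem}
Let $p$ be odd, and let $\e\in\Fp[x_1,\dots,x_n]$ have degree at most $h$.
Suppose that
\begin{equation}\label{eq:second}
\sum_{x\in\Fp^n}\e(a+x)\,\e(a-x)\,x_ix_j=0
\end{equation}
for all $a\in\Fp^n$ and all $i,j$. Then $\sum_{x\in\Fp^n}\e(x)^2=0$.
\end{lem}

\begin{proof}
Let $F$ be the homogeneous part of $\e$ of degree $h$, and denote its partial
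derivatives by $F_r$, $F_{rs}$. By \eqref{eq:mono}, $\sum_x\e^2=\sum_xF^2$.

The summand in \eqref{eq:second} has total degree at most $2h+2$ in $(a,x)$,
and its terms of degree less than $2h$ in $x$ sum to zero. So the left side of
\eqref{eq:second} is a polynomial in $a$ of degree at most $2$. This polynomial
vanishes on $\Fp^n$ and $p>2$, so its coefficients vanish. Its quadratic part
comes entirely from the top degree part of the summand, namely
$(-1)^hF(x+a)F(x-a)x_ix_j$. The terms of $F(x+a)F(x-a)$ of degree $2$ in $a$ are
\[
\sum_{r,s}a_ra_s\bigl(FF_{rs}-F_rF_s\bigr).
\]
Since the expression in parentheses is symmetric in $r,s$, it follows that
\[
\sum_x\bigl(FF_{rs}-F_rF_s\bigr)x_ix_j=0\qquad\text{for all } i,j,r,s.
\]
Take $i=r=1$ and $j=s$, and sum over $s$. By Euler's identities
$\sum_sx_sF_{1s}=(h-1)F_1$ and $\sum_sx_sF_s=hF$, the result is
\[
\sum_xx_1FF_1=0.
\]
On the other hand, $2x_1FF_1$ is obtained from $F^2$ by multiplying each
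monomial by its degree in $x_1$. By \eqref{eq:mono},
\[
2\sum_xx_1FF_1=(p-1)\sum_xF^2 .
\]
Hence $\sum_xF^2=0$.
\end{proof}

Two familiar devices enter the next proof. One is the passage from
divisibility of Fourier coefficients to a bound on algebraic degree, as in the
theory of bent functions \cite{Hou}. The other is the formula for the discrete
Wigner function in terms of outcome probabilities \cite{GHW}.

\begin{thm}
If $p\ge5$, then no complete set of stabilizer bases has an extremal state.
\end{thm}

\begin{proof}
Suppose that $\rho$ is extremal. Any two members of the spread are
complementary maximal isotropic subspaces for the form $\tr[v,w]$. So some
$\Fp$-linear isometry $\sigma$ of this form takes them to $0\times\F$ and
$\F\times0$. By \eqref{eq:weyl}, the map $D(v)\mapsto D(\sigma v)$ extends to a
$*$-automorphism of the matrix algebra, and it is therefore conjugation by a
unitary matrix. Thus we may assume that the spread contains $0\times\F$ and
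$\F\times0$. The corresponding bases are the coordinate basis and the Fourier
basis.

By Theorem 2.2, $\rho$ is pure and every outcome probability is $0$ or $1/m$,
where $m=(q+1)/2$. By \eqref{eq:expand} and \eqref{eq:prob}, the entries of
$\rho$ lie in $\Q(\zeta)$. Choose $x_0$ with $\rho(x_0,x_0)=1/m$, and put
$f(x)=m\rho(x,x_0)$. Because $\rho$ has rank one,
\[
f(x)\overline{f(y)}=m\rho(x,y).
\]
For any function $g$ on $\F$, write $\widehat g(b)=\sum_xg(x)\psi(bx)$. The
probabilities in the coordinate and Fourier bases show that
\begin{equation}\label{eq:abs}
|f(x)|^2\in\{0,1\},\qquad |\widehat f(b)|^2\in\{0,q\},\qquad
\sum_x|f(x)|^2=m.
\end{equation}

Let $\pi=\zeta-1$, and let $\cO$ be the localization of $\Z[\zeta]$ at the
prime $(\pi)$. Then $\cO/\pi\cO=\Fp$ and $p\cO=\pi^{p-1}\cO$. Complex
conjugation preserves the $\pi$-adic valuation and acts trivially on the
residue field. Hence \eqref{eq:abs} gives $f(x)\in\cO$ and
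$\widehat f(b)\in\pi^h\cO$. Moreover, the reduction $\e$ of $f$ modulo $\pi$
satisfies
\begin{equation}\label{eq:unit}
\sum_x\e(x)^2=m\ne0\quad\text{in }\Fp.
\end{equation}
We shall reach a contradiction by checking that $\e$ satisfies the hypotheses
of Lemma 5.1.

Fix a basis $b_1,\dots,b_n$ of $\F$ over $\Fp$, and identify $\F$ with $\Fp^n$
by the coordinates $x_i=\tr(b_ix)$. For $g:\F\to\cO$ and a multi-index
$k=(k_1,\dots,k_n)$ with sum $|k|$, put
\[
\Delta_k(g)=\sum_xg(x)\prod_{i=1}^n\bigl(\psi(b_ix)-1\bigr)^{k_i}.
\]
This is a $\Z$-linear combination of values of $\widehat g$. Since
$\zeta^r-1\equiv r\pi\pmod{\pi^2}$, we have $\Delta_k(g)\in\pi^{|k|}\cO$ and
\begin{equation}\label{eq:moment}
\pi^{-|k|}\Delta_k(g)\equiv\sum_xg(x)\,x^k\pmod\pi .
\end{equation}

Taking $g=f$, we find that $\sum_x\e(x)x^k=0$ whenever $|k|<h$. Represent $\e$
by a polynomial of degree less than $p$ in each variable, and let $x^l$ be one
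of its monomials of greatest total degree. For $k_i=p-1-l_i$, the sum
$\sum_x\e(x)x^k$ is nonzero by \eqref{eq:mono}. Thus $2h-|l|\ge h$, so $\e$ has
degree at most $h$.

Next fix $a\in\F$, and put $g_a(x)=f(a+x)\overline{f(a-x)}$. By
\eqref{eq:expand},
\[
g_a(x)=m\rho(a+x,a-x)=\frac mq\sum_{y\in\F}c(-2x,-y)\psi(ay).
\]
So for each $b$ there is an additive character $\Lambda$ of $V$ such that
$\widehat g_a(b)=(m/q)\sum_vc(v)\overline{\Lambda(v)}$. Let $e_L\in B_L$ be the
vector whose character is the restriction of $\Lambda$ to $L$. The spread
covers $0$ exactly $q+1$ times and every other point once, so \eqref{eq:prob}
gives
\[
\widehat g_a(b)=m\Bigl(\sum_LP_L(e_L)-1\Bigr)\in\Z .
\]
For $|k|=2$, it follows that $\Delta_k(g_a)$ is a rational integer divisible by
$\pi$, and hence by $p$. Since $p\ge5$, it is divisible by $\pi^3$. Now
\eqref{eq:moment} yields \eqref{eq:second}. Lemma 5.1 therefore applies, and it
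contradicts \eqref{eq:unit}.
\end{proof}

The last step fails for $p=3$, where $p\cO=\pi^2\cO$, in agreement with
Theorem 4.1. For $p=2$, we work at the prime $1+i$ of $\Q(i)$.

\begin{thm}
If $p=2$ and $q\ge4$, then no complete set of stabilizer bases has an extremal
state.
\end{thm}

\begin{proof}
Here $m=q/2$ is a power of $2$, and $m+1$ is odd. Suppose that $\rho$ is
extremal. By Theorem 2.2, $\rho$ is the projection onto a unit vector $\xi$, and
there are members $L,L'$ of the spread such that $P_L$ is uniform on $m+1$
points and $P_{L'}$ is uniform on $m$ points. All the eigenvalues
$\lambda_e(v)$ are $\pm1$. By \eqref{eq:prob}, every $c(v)$ is rational, and so
$\rho$, like the projections $\Pi_e$, has entries in $\Q(i)$.

For any $v\in V$,
\[
c(v)=\sum_{e,e'\in B_L}\Tr\bigl(\rho\,\Pi_eD(v)\Pi_{e'}\bigr).
\]
The matrix $D(v)$ permutes the lines spanned by the vectors of $B_L$, since it
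commutes up to sign with each $D(u)$, $u\in L$. Hence each nonzero term of this
sum is an element of $\Q(i)$ of absolute value $1/(m+1)$. Such an element is a
unit at $1+i$, because complex conjugation fixes this prime. Therefore the
rational number $c(v)$ has odd denominator.

For $v\in L'$, we also have $mc(v)\in\Z$ by \eqref{eq:prob}, so $c(v)\in\Z$. By
\eqref{eq:parseval}, $\sum_{v\in L'}c(v)^2=2$. Thus $c(v)=\pm1$ for some
nonzero $v\in L'$, and then $D(v)\xi=\pm\xi$. Consequently the involution $D(v)$
permutes the $m+1$ lines $\C e$, $e\in B_L$, that are not orthogonal to $\xi$.
It fixes none of them, since $v\notin L$ implies $\Tr\Pi_eD(v)=0$. This is
impossible, as $m+1$ is odd.
\end{proof}

\section{Proof of the assertions \eqref{eq:mainA} and \eqref{eq:mainB}}

For $q=2$, a vector from any one of the three standard bases has entropies
$0,\log2,\log2$, so it gives equality in \eqref{eq:bound}. For $q=3^n$, the
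state $\rho_0$ is pure by Lemma 3.1, and Theorems 4.1 and 2.2 show that it is
extremal for the standard set. Thus for that set,
\[
\min_\rho\sum_LH(P_L)=(3^n+1)\log\frac{3^n+1}{2}.
\]
Every other prime power is excluded by Theorem 5.2 or Theorem 5.3. This proves
\eqref{eq:mainA}.

If $p\equiv3\pmod4$, then $\rho_0$ is MUB-balanced for every $n$, by Theorem
4.2. This proves \eqref{eq:mainB}. When $n$ is even we have $q\equiv1\pmod4$,
so $\rho_0$ is a counterexample to the conjecture of \cite{ABD}.

\medskip

\noindent\textit{Remark:}
Let $q$ be odd and $0\le r<2$. The R\'enyi entropy $H_r$ satisfies
\eqref{eq:jensen} with the same cases of equality. Likewise, the support of $P$
has at least $1/C(P)$ elements, with equality exactly when $P$ is uniform on
it. By \eqref{eq:collision} and convexity,
\[
\sum_LH_r(P_L)\ge(q+1)\log\frac{q+1}2,\qquad
\sum_L|\operatorname{supp}P_L|\ge\frac{(q+1)^2}2,
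\]
and in each inequality, equality holds exactly for the extremal states. So for
the standard set, both are sharp if and only if $q$ is a power of $3$. The
support inequality was studied in prime dimensions by Fiorentino and Weigert
\cite{FW}; see also \cite{Li}.

\end{document}
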